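\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pa}{\partial}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ext}{Ext}
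\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Computing local cohomology of holonomic modules]{Computing the local cohomology of holonomic modules and its characteristic cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary holonomic module $M$ over the Weyl algebra $A_n(\bQ)$ and an ideal $I$ generated by $s$ polynomials of degree at most $d$, we give an algorithm that computes the characteristic cycle and a finite presentation of every $H^r_I(M)$. It works by linear algebra over a commutative field of rational functions. Its running time is $c(M)(2sd)^{O(n^2)}$ times a polynomial in the length of the input. To obtain this bound we prove that one exponent $\nu$, independent of $f$, suffices to generate every localization $M_f$ from $f^{-\nu}$ times the generators of $M$. We also show that the pruning theorem of \`Alvarez Montaner and Leykin fails as stated, and that no rule with the same input can replace it.
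\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_1,\dots,x_n]$ be a polynomial ring over a field $k\subseteq\bC$, and let $A_n$ be its Weyl algebra. If $M$ is a holonomic $A_n$-module and $I\subseteq R$ is an ideal, then the modules $H^r_I(M)$ are again holonomic. U.~Walther \cite{Wa} and T.~Oaku and N.~Takayama \cite{OT} showed how to compute them by means of $b$-functions and Gr\"obner bases in Weyl algebras. The general bounds known for such bases are doubly exponential in $n$ \cite{GC,AsL}. An alternative for localizations at plane curves is given in \cite{CL}.

\vskip 2mm

J.~\`Alvarez Montaner and A.~Leykin \cite{AL} proposed to compute only the characteristic cycle of $H^r_I(M)$, and to do so by commutative algebra. They obtain the cycles of the localizations in the \v{C}ech complex from a formula of V.~Ginsburg \cite{Gi,BMM}. Then they \emph{prune}, that is, they cancel common components along the edges of the \v{C}ech hypercube, one direction after another. Their main theorem \cite[Thm.~4.4]{AL} asserts that what remains in degree $r$ is $CC(H^r_I(M))$, provided that $M$ is indecomposable and satisfies a condition $(\dagger)$: each localization map in the complex is injective or has zero target. They ask whether $(\dagger)$ is needed. We show in Section \ref{s:ex} that the assertion fails even under $(\dagger)$, and already for $M=R$. In fact the cycles of the localizations of $M$ do not determine whether $H^r_I(M)$ vanishes, so more information has to be retained.

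\vskip 2mm

Our aim is to give a correct algorithm that applies to every holonomic module, whether or not it is regular, indecomposable or subject to $(\dagger)$. The main result is Theorem \ref{main}. For $k=\bQ$ and an ideal generated by $s$ polynomials of degree at most $d$, it computes the characteristic cycles of all the $H^r_I(M)$, and also presentations of these modules, in
$$c(M)\,(2sd)^{O(n^2)}\,\tau^{O(1)}$$
bit operations. Here $\tau$ is the length of the input and $c(M)$ depends only on the presentation of $M$. For $M=R$ the factor $c(M)$ can be omitted. The operators in the presentations have degree at most $c(M)(2sd)^{O(n)}$. After a preparation of $M$ that does not involve $I$, the algorithm uses only linear algebra and factorization of polynomials.

\vskip 2mm

There are two ingredients. The first is Theorem \ref{uniform}: if $m_1,\dots,m_a$ generate $M$, then there is an integer $\nu$ such that the elements $f^{-\nu}m_c$ generate $M_f$ for \emph{every} $f\ne0$. For $M=R$ this is known from M.~Saito's bound on the roots of the Bernstein--Sato polynomial \cite{Sa}. Our proof combines M.~Kashiwara's direct image argument \cite{Ka} (see also \cite{DM}), the good formal structures of K.~Kedlaya and T.~Mochizuki \cite{Ke,Mo}, and the description of $j_!$ by means of $f^\sigma$ \cite{Gi,BB}.

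The second ingredient is an exact functor that turns holonomic modules into finite-dimensional vector spaces with connection. It resembles the Mellin transform of F.~Loeser and C.~Sabbah \cite{LS}, but it is faithful, and it allows us to read off the characteristic cycle from a determinant. To compute it we use dimension counts in the style of J.~Bernstein \cite{Be} and L.~Lipshitz \cite{Li}, a staircase as in \cite{FGLM}, and lattices as in \cite{GL}.

\section{Basics on holonomic modules}

We write $A=A_n$ and $X=\bA^n_k$, and we use \cite{HTT} as a general reference. The \emph{order} of an operator is its degree in $\pa_1,\dots,\pa_n$. Its \emph{degree} is the total degree in all $2n$ variables.

\subsection{Characteristic cycles and presentations}\label{ss:pres}
Let $M=A^a/N$, with generators $m_1,\dots,m_a$. The order filtration gives a module $\gr M$ over $k[x,\xi]$, and the components of its support are coisotropic \cite{Ga}. If $M$ is holonomic, they are conormal varieties $\Lambda=T^*_ZX$. Then $CC(M)=\sum e_\Lambda\Lambda$, where $e_\Lambda$ is the length of $\gr M$ at the generic point of $\Lambda$, and the support of $M$ is the union of the varieties $Z$. Components are taken over $k$.

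Fix a monomial order on $A^a$ that refines the degree. We call a finite presentation of $M$ \emph{prepared, of degree $\delta\ge1$}, if its relations have degree at most $\delta$ and the quotient of $k[x,\xi]^a$ by their leading monomials has dimension at most $n$. A Gr\"obner basis for a holonomic module is an example. Hence any presentation of a holonomic module can be prepared, once and for all, by Gaussian elimination on multiples of its relations in increasing degrees.

For a prepared presentation, let $N^{(j)}\subseteq N$ be the span of the products $x^\beta\pa^\gamma L$ of degree at most $j$, where $L$ is one of the relations. Then
\begin{equation}\label{growth}
\dim_k A^a_{\le j}/N^{(j)}\le a(4\delta)^n\binom{j+n}{n}.
\end{equation}
Indeed, this space is spanned by the monomials not divisible by any of the leading monomials. In such a monomial an exponent $\ge\delta$ can be increased freely, so there are at most $n$ such exponents. Thus some $n$ variables have exponents less than $\delta$, and they can be chosen in $\binom{2n}{n}\le 4^n$ ways.

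Let $\mult(M)$ be the multiplicity for the filtration by degree. It is additive, it is at most $a(4\delta)^n$, and $\mult(M_f)\le(\deg f+1)^n\mult(M)$ by the argument of \cite{Be}. Taking symbols of a suitable basis of $N\cap A^a_{\le j}$ shows that the affine Hilbert function of $\gr M$ is at most the Hilbert function of $M$. So $\deg Z\le\deg\Lambda\le\mult(M)$. A variety of degree at most $D$ is cut out, as a set, by polynomials of degree at most $D$ \cite{He}. Therefore each $Z$ is cut out in degree at most $\mult(M)$.

\subsection{$b$-functions}
Let $f\neq 0$, let $\sigma$ be an indeterminate, and put $\cP=M_f[\sigma]f^\sigma$. This module has the $A$-linear automorphism
$$t\bigl(h(\sigma)f^\sigma\bigr)=h(\sigma+1)f^{\sigma+1}.$$
For a finite set $\bm\subset M$ put $\cN(\bm)=\sum_{m\in\bm}A[\sigma]mf^\sigma$. If $M$ is holonomic, there is a nonzero $b\in k[\sigma]$ with $b\,\cN(\bm)\subseteq t\cN(\bm)$ \cite{Be}. The monic one of least degree is the \emph{$b$-function} of $\bm$. If $Q$ has order at most $\rho$, then $(Qm)f^\sigma\in t^{-\rho}\cN(m)$. In particular $\cP=\bigcup_i t^{-i}\cN(\bm)$ when $\bm$ generates $M$. The same notions apply to right modules, by transposition.

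\begin{lemma}\label{shift}
Let $\cN'\subseteq\cP$ be a finitely generated $A[\sigma]$-submodule with $b\,\cN'\subseteq t\cN'\subseteq\cN'$. If $\cN=\cN(\bm)\subseteq\cN'$, then $b(\sigma)b(\sigma+1)\cdots b(\sigma+i)\,\cN\subseteq t\cN$ for some $i$. The same holds for any module over the ring of differential operators with formal power series coefficients.
\end{lemma}

\begin{proof}
The module $\cN''=\cN'\cap\bigcup_it^{-i}\cN$ is finitely generated, since the ring is noetherian. So $t^{i+1}\cN''\subseteq t\cN$ for some $i$. Since $t$ is bijective, we have $b\,\cN''\subseteq t\cN''$, and therefore $b(\sigma+j)t^j\cN''\subseteq t^{j+1}\cN''$ for all $j$.
\end{proof}

\begin{lemma}\label{length}
Let $\bm$ generate the holonomic module $M$, and put $\cN=\cN(\bm)$. For every $j\in\bZ$, the module $\cN/(\sigma-j)\cN$ is holonomic and has the same length as $M_f$. For $j\ll0$, the modules $\cN$ and $\cP$ agree after localizing $k[\sigma]$ at $\sigma=j$.
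\end{lemma}

\begin{proof}
For $i\ge1$, the quotient $t^{-i}\cN/t^{-i+1}\cN$ is killed by $b(\sigma-i)$. This gives the last claim. It also shows that, after localizing at $\varepsilon=\sigma-j$, we have $\varepsilon^c\cP\subseteq\cN\subseteq\cP$ for some $c$. Now $\cP/\varepsilon\cP=M_f$ and $\varepsilon$ is injective on $\cP$. Filtering $\cP/\varepsilon\cN$ first by $\cN$ and then by $\varepsilon\cP$ shows that $\cN/\varepsilon\cN$ and $M_f$ have the same composition factors.
\end{proof}

\subsection{Good formal structures}
Let $Y$ be a smooth complex variety, and let $j:U\to Y$ be the complement of a simple normal crossing divisor. Let $\cV$ be a vector bundle with integrable connection on $U$. At a closed point of $Y$, choose coordinates in which the divisor is $z_1\cdots z_r=0$, and for $\kappa\ge1$ put
$$\cO'=\bC[[z_1^{1/\kappa},\dots,z_r^{1/\kappa},z_{r+1},\dots]].$$
We call a free $\cO'$-submodule $G\subseteq\cO'\otimes j_*\cV$ \emph{elementary} if it has a basis in which the connection has the matrix
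$$d\phi+\sum_{i\le r}C_i\frac{dz_i}{z_i}.$$
Here the $C_i$ are commuting constant matrices whose eigenvalues have nonnegative real part. The function $\phi$ is either zero or a unit times $z^{-\mu}$, with $0\ne\mu\in\frac1\kappa\bN^r$. When $\phi=0$ we put $\mu=0$.

We need the following consequence of the existence of good Deligne--Malgrange lattices. See \cite[Thms.~5.3.4 and 8.1.3]{Ke}, \cite[Thm.~16.2.1]{Mo} and the summary in \cite[\S2]{ES}.

\begin{theorem}[Kedlaya, Mochizuki]\label{KM}
Let $\cV$ be a vector bundle with integrable connection on a smooth dense open subset $U$ of a complex projective variety $\overline Z$. There are a smooth projective variety $Y$ and a morphism $Y\to\overline Z$, which is an isomorphism over $U$, such that $Y\setminus U$ is a simple normal crossing divisor and the following holds. There is a coherent subsheaf $\cG\subset j_*\cV$, with $\cG|_U=\cV$, whose stalk at each closed point is contained in a finite direct sum of elementary modules, for some $\kappa$.
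\end{theorem}

This property passes to the pullback of $\cG$ under any further modification $Y'\to Y$, also if $U$ is replaced by a smaller open set with simple normal crossing complement in $Y'$. Indeed, each $z_i$ with $i\le r$ becomes a unit $u_i$ times a monomial. After changing the basis by $\prod u_i^{-C_i}$, the new residues are nonnegative integer combinations of the $C_i$.

\section{A uniform bound for localizations}

We first bound the roots of $b$-functions from above, uniformly in $f$. Duality will then turn this into the bound that we need.

\begin{proposition}\label{negative}
Let $L$ be a simple holonomic right $A_n(\bC)$-module. There is a nonzero $w\in L$ such that, for every $f\ne0$, all roots of the $b$-function of $w$ have negative real part.
\end{proposition}

\begin{proof}
Let $Z$ be the support of $L$. Choose $g\in R$ such that $U=Z\setminus V(g)$ is smooth and nonempty, and $L_g$ is the direct image of $\omega_U\otimes\cV$ for a connection $\cV$. Since $L$ is simple, $L\subseteq L_g$. Apply Theorem \ref{KM} to the projective closure of $Z$, and replace $Y$ by the part that lies over $X$. Take a nonzero element of $\Gamma(U,\omega_U\otimes\cV)\subseteq L_g$ and multiply it by a high power of $g$. We obtain a nonzero $w$ that lies both in $L$ and in $\Gamma(Y,\omega_Y\otimes\cG)$.

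Now let $f$ be given. If $f$ vanishes on $Z$, then $L_f=0$ and there is nothing to prove. Otherwise put $U'=U\setminus V(f)$. Choose a projective modification $Y'\to Y$, an isomorphism over $U'$, such that $Y'$ is smooth and the complement of $j':U'\to Y'$ has simple normal crossings. Top forms pull back to regular forms. So at each closed point of $Y'$ we have $w=dz\otimes v$, where $v$ lies in a direct sum of elementary modules.

\vskip 2mm
\emph{Local computation.} Let $G$ be one of these elementary modules, and let $\widehat\cD$ be the ring of differential operators over $\bC[[z]]$. Write $f$ as a unit times $z^\eta$, with $\eta\in\bN^r$. For $c\in\frac1\kappa\bZ^r$ put
$$G_c=z^cG[\sigma]f^\sigma,\qquad \cN_c=\widehat\cD[\sigma]G_c .$$
Then $t\cN_0=\cN_\eta$. Let $\epsilon_i$ be $1/\kappa$ times the $i$-th unit vector. For $i\le r$, the operator $\vartheta_i=z_i\pa_i-z_i\pa_i(\phi)$ preserves every $G_c$. It acts on $G_c/G_{c+\epsilon_i}$ by the matrix $\eta_i\sigma+c_i+C_i$.

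If $\mu_i>0$, then $z_i\pa_i(\phi)$ is a unit times $z^{-\mu}$, so $G_{c-\mu}\subseteq\cN_c$. Hence $\cN_{c-\mu}=\cN_c$ for all $c$, which is also trivially true when $\mu=0$. It follows that $\cN_{c+\epsilon_i}=\cN_c$ whenever $\mu_i>0$.

If $\mu_i=0$, then $z_i\pa_i(\phi)\in z_i^{1/\kappa}z^{-\mu}\cO'$. So $\vartheta_i+1=\pa_iz_i-z_i\pa_i(\phi)$ maps $G_c$ into $\cN_{c+\epsilon_i}$. Therefore
$$\det(\eta_i\sigma+c_i+1+C_i)\,\cN_c\subseteq\cN_{c+\epsilon_i}.$$

Pass from $c=0$ to $c=\eta$ by steps $\epsilon_i$ with $\eta_i>0$. The product of the determinants kills $\cN_0/t\cN_0$, and its roots have negative real part. Sum over the elementary modules and apply Lemma \ref{shift}. We obtain a functional equation for $vf^\sigma$ over $\widehat\cD[\sigma]$, with a polynomial whose roots have negative real part. By faithful flatness of completion, there is such an equation on a Zariski neighborhood of the point.

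\vskip 2mm
\emph{Direct image.} Cover $Y'$ by finitely many of these neighborhoods. We get a polynomial $b$, whose roots have negative real part, such that $t$ and $t^{-1}b(\sigma)$ preserve the coherent module
$$\cN'=wf^\sigma\cD_{Y'}[\sigma]\subseteq j'_*(\omega_{U'}\otimes\cV)[\sigma]f^\sigma .$$
Let $\pi:Y'\to X$ be the projection. The direct image of the module on the right is $L_{fg}[\sigma]f^\sigma$. Since $\pi$ is projective, $H^0\pi_+\cN'$ is finitely generated over $A[\sigma]$. Its image in $L_{fg}[\sigma]f^\sigma$ is preserved by $t$ and $t^{-1}b(\sigma)$, by functoriality. It contains $wf^\sigma$, which is the image of the section $wf^\sigma\otimes1$. As $L_f\subseteq L_{fg}$, Lemma \ref{shift} completes the proof.
\end{proof}

\begin{theorem}\label{uniform}
Let $M$ be a holonomic $A_n$-module with generators $m_1,\dots,m_a$. There is an integer $\nu\ge0$ such that
$$M_f=\sum_{c=1}^aA_n\,f^{-\nu}m_c\qquad\text{for every nonzero } f\in R.$$
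\end{theorem}

\begin{proof}
We may assume that $k=\bC$. If $Q$ has order at most $\rho$, then $f^{-\nu}Q\in Af^{-\nu-\rho}$. So the assertion does not depend on the generators, and it is stable under extensions. Thus we may assume that $M$ is simple.

Recall that $M\mapsto M^*=\Ext^n_A(M,A)$ is an exact duality between left and right holonomic modules, that it commutes with localization to open sets, and that the other $\Ext$ modules vanish. Take a finite resolution $F_\bullet\to M$ by finitely generated free modules, with $F_0=A^a$. Let $\rho$ bound the orders of the entries of its matrices. Since $F^*=\Hom_A(F_\bullet,A)$ is a bounded complex of free modules, there is a quasi-isomorphism $\psi:F^*\to M^*[-n]$. Let $w_c$ be the images of the basis vectors $\be^*_c$ of $F_n^*$. They generate $M^*$.

Let $w\in M^*$ be given by Proposition \ref{negative}. Write $w_c=wQ_c$ with operators $Q_c$ of order at most some $j\ge0$, and put
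$$\nu=j+n\rho .$$
None of these choices involves $f$.

Now fix $f$, and put $\cN=\sum w_cf^\sigma A[\sigma]$ and $H=\cN/(\sigma-j)\cN$. We have $\cN\subseteq t^{-j}\cN(w)$. By Lemma \ref{shift}, the roots of the $b$-function of the set $\{w_c\}$ have real part less than $j$. Hence $t^i\cN$ maps onto $H$ for each $i\geq0$. In other words, $H$ is generated by the classes of the elements $(w_cf^\sigma)f^i$, for each $i$. So $H$ has no nonzero $f$-torsion quotient, and dually $H^*$ has no nonzero $f$-torsion submodule.

Let $F'_i\subseteq(F_i)_f$ be the free $A$-module whose basis is $f^{-\nu+i\rho}$ times the basis of $F_i$. By the choice of $\rho$, these modules form a subcomplex $F'_\bullet$. The dual basis of $F_n'^{\,*}$ consists of the vectors $\be_c^*f^{j}$. Send $\be_c^*f^j$ to the class of $w_cf^\sigma$. We claim that this defines a morphism of complexes $F'^{\,*}\to H[-n]$. Let $(P_{cc'})$ be the matrix of $F_n\to F_{n-1}$. Then $f^{-\sigma}P_{cc'}f^{\sigma+\rho}\in A[\sigma]$, and
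$$\sum_c w_cf^\sigma\cdot\bigl(f^{-\sigma}P_{cc'}f^{\sigma+\rho}\bigr)=\Bigl(\sum_cw_cP_{cc'}\Bigr)f^{\sigma+\rho}=0 .$$
Reducing modulo $\sigma-j$ proves the claim. After inverting $f$, the morphism is the localization of $\psi$, so it becomes a quasi-isomorphism. Dualizing and taking homology in degree zero, we obtain maps
$$H^*\longrightarrow H_0(F'_\bullet)\longrightarrow M_f$$
that become isomorphisms after inverting $f$. Their composite is injective, because $H^*$ has no $f$-torsion.

By Lemma \ref{length}, it follows that $\length (M^*)_f=\length H^*\le\length M_f$. The same argument applied to $M^*$ gives the opposite inequality. So the composite is bijective, and the second map is onto. Its image is $\sum Af^{-\nu}m_c$.
\end{proof}

We denote the least such $\nu$ by $\nu(M)$, the generators being understood. For $M=R$ with generator $1$, we can use the Koszul resolution and $w=dx_1\wedge\dots\wedge dx_n$. Then $\rho=1$ and $j=0$, so $\nu(R)\le n$.

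\section{Algorithmic approach through a Gauss transform}

\subsection{The transform}
Let $q_1,\dots,q_n$ be central indeterminates, and put
$$y_i=\pa_i+q_ix_i\in A[q],\qquad S=k[q,y],\qquad K=k(q,y).$$
The ring $S$ is a commutative polynomial ring in $2n$ variables. We have $A[q]=\bigoplus_\beta Sx^\beta$, and
\begin{equation}\label{leibniz}
x_ip=px_i-\frac{\pa p}{\pa y_i}\qquad(p\in S).
\end{equation}
The nonzero elements of $S$ form an Ore set, with localization $B=\bigoplus_\beta Kx^\beta$. The \emph{Gauss transform} of an $A$-module $M$ is
$$\Phi(M)=K\otimes_SM[q]=B\otimes_AM .$$
This is an exact functor. If $M$ is holonomic, the filtration of $M[q]$ by total degree grows like $j^{2n}$, so $\Phi(M)$ has finite dimension over $K$. By \eqref{leibniz}, its $B$-module structure is determined by the matrices that express $x_1,\dots,x_n$ on a basis.

Let $\cO\subset K$ be the discrete valuation ring of the functions of total degree at most $0$. It has the uniformizer $\hbar=1/q_1$. We identify its residue field with the field $K_0\subset K$ of homogeneous functions of degree $0$. The ring $B_0=\bigoplus_\beta\cO x^\beta$ has $\hbar$ as a central element. Since $\pa/\pa y_i$ lowers degrees, $B_0/\hbar B_0$ is the \emph{commutative} ring $K_0[x]$.

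\begin{lemma}\label{fibre}
Let $M$ be generated by $m_1,\dots,m_a$, and put $\cL=\sum B_0m_c\subseteq\Phi(M)$. Then
$$K\otimes_{K_0}\cL/\hbar\cL\;\cong\;K[x]\otimes_{k[x,\xi]}\gr M,\qquad\text{where }\xi_i\mapsto y_i-q_ix_i .$$
If $M\ne0$, this module is nonzero. If $M$ is holonomic, it is supported at one closed point $P_\Lambda\in\bA^n_K$ for each component $\Lambda$ of $CC(M)$, and its length there is $e_\Lambda$.
\end{lemma}

\begin{proof}
Filter $M[q]$ by order, giving order one to each $q_i$. The $j$-th step of this filtration is $\sum_{\beta,c} S_{\le j}x^\beta m_c$. The Rees module is a graded module without $h$-torsion over the Rees ring $S[h]$ of $S$. Its homogeneous localization at the prime $(h)$ is a torsion-free $\cO$-module, has generic fiber $\Phi(M)$, and is generated by the elements $x^\beta m_c$. So it equals $\cL$. Setting $h=0$, we see that $\cL/\hbar\cL$ is the degree zero part of the localization of $(\gr M)[q]$ at the nonzero homogeneous elements of $S$, where $y_i$ acts as $\xi_i+q_ix_i$. Tensoring with $K$ gives the isomorphism.

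Let $\Lambda$ be a component of the support of $\gr M$. Its tangent space at a general complex point is coisotropic, so it contains a Lagrangian subspace $T$. For some set of indices $J$, the $dx_i$ with $i\in J$ and the $d\xi_i$ with $i\notin J$ are coordinates on the Lagrangian $T$. Hence $\bigwedge_i(d\xi_i+q_idx_i)|_T$ is a nonzero polynomial in $q$. It follows that the map
$$\Lambda\times\bA^n\longrightarrow\bA^{2n},\qquad(x,\xi,q)\longmapsto(q,\ \xi_1+q_1x_1,\dots,\xi_n+q_nx_n)$$
is dominant. So the generic point of $\Lambda\times\bA^n$ survives in $K[x]$, which is a localization of $k[x,\xi,q]$. If $\dim\Lambda=n$, it becomes a closed point $P_\Lambda$, and no other point of $\Lambda\times\bA^n$ survives. Localization preserves the length at this point.
\end{proof}

\begin{proposition}\label{faithful}
For every $A$-module $M$, the map $M[q]\to\Phi(M)$ is injective. In particular $\Phi$ is faithful.
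\end{proposition}

\begin{proof}
The kernel $T$ is the $S$-torsion of $M[q]$, and it is an $A[q]$-submodule. Suppose that $pv=0$ with $0\ne p\in S$. Differentiate with respect to $q_i$ in $A[q]$ and in $M[q]$. This gives $p\,\pa_{q_i}v=-(\pa_{q_i}p)v\in T$, so $\pa_{q_i}v\in T$. Therefore, if $T\ne0$, then $T$ contains a nonzero $m\in M$. But then $\Phi(Am)=0$, contrary to Lemma \ref{fibre}.
\end{proof}

\subsection{The characteristic cycle as a determinant}
For a component $\Lambda=T^*_ZX$, let
$$\Ch_\Lambda=\prod_P(u_0+u_1P_1+\dots+u_nP_n)\in K[u_0,\dots,u_n],$$
where $P$ runs over the geometric points of $P_\Lambda$. This polynomial is irreducible and determines $\Lambda$. We call $\Ch(M)=\prod\Ch_\Lambda^{e_\Lambda}$ the \emph{Chow form} of $CC(M)$.

A polynomial $g\in R$ vanishes on $Z$ exactly when it vanishes at $P_\Lambda$. Write $\Ch_{\Lambda,i}=\pa\Ch_\Lambda/\pa u_i$. If $\deg g\le D$, the condition is that
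\begin{equation}\label{implicit}
\Ch_\Lambda\quad\text{divides}\quad\Ch_{\Lambda,0}^{D}\cdot g\Bigl(\frac{\Ch_{\Lambda,1}}{\Ch_{\Lambda,0}},\dots,\frac{\Ch_{\Lambda,n}}{\Ch_{\Lambda,0}}\Bigr),
\end{equation}
and this is linear in $g$.

Given finitely many vectors over the fraction field of a discrete valuation ring, we can select among them a basis of the lattice that they span. To do so we run Gaussian elimination and always choose a pivot of least valuation. We call this \emph{pivoting}.

\begin{algorithm}[Characteristic cycle from the transform]\label{algCC}
\

\noindent{\sc Input:} The matrices of $x_1,\dots,x_n$ on a basis $v_1,\dots,v_e$ of $\Phi(M)$, where $M$ is holonomic, and a bound $D\ge\mult(M)$.

\noindent{\sc Output:} The Chow form $\Ch(M)$ and the cycle $CC(M)$.

\vskip 1mm
{\bf Compute the Chow form}
\begin{itemize}
\item[\textbf{(1)}] By pivoting, find an $\cO$-basis of $\sum_{c,\,|\beta|\le e}\cO x^\beta v_c$. Let $X_1,\dots,X_n$ be the matrices of $x_1,\dots,x_n$ on this basis.
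\item[\textbf{(2)}] Clear denominators in $\det(u_0+u_1X_1+\dots+u_nX_n)$. Keep the part of top degree in $(q,y)$, and divide it by its leading coefficient in $u_0$.
\end{itemize}

{\bf Compute the components}
\begin{itemize}
\item[\textbf{(3)}] Factor the result. For each irreducible factor, solve \eqref{implicit}.
\end{itemize}

\noindent{\sc Return:} The polynomial from (2), the exponents of its factors, and the equations from (3).
\end{algorithm}

\begin{proof}[Proof of correctness]
By Section \ref{ss:pres}, it suffices to show that step (2) gives $\Ch(M)$. We may assume that $e\ge1$. Put $\cL_j=\sum_{c,\,|\beta|\le j}\cO x^\beta v_c$ and $\cL'=\bigcup_j\cL_j$. Both $\cL'$ and the module $\cL$ of Lemma \ref{fibre} are finitely generated over $B_0$ and span $\Phi(M)$. So $\hbar^i\cL\subseteq\cL'\subseteq\hbar^{-i}\cL$ for some $i$. As in Lemma \ref{length}, their reductions modulo $\hbar$ have the same composition factors. Hence $\Ch(M)$ is the determinant of $u_0+\sum u_ix_i$ on $\cL'/\hbar\cL'$.

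Consider $\Gamma=\bigoplus_{j\ge0}\cL_j/\hbar\cL_j$. It is a graded module over $K_0[x_0,\dots,x_n]$, where $x_0$ is induced by the inclusions $\cL_j\subseteq\cL_{j+1}$. It is generated in degree zero, and each $\Gamma_j$ has dimension $e$. Green's hyperplane restriction theorem \cite[Thm.~4.2.12]{BH} implies the following: if a standard graded algebra has dimension at most $j$ in degree $j$, then its quotient by a general linear form vanishes in degree $j$. Apply this to the cyclic submodules generated by a basis of $\Gamma_0$. We find a linear form that maps $\Gamma_j$ onto $\Gamma_{j+1}$, and hence bijectively, for all $j\ge e$.

Thus $\Gamma$ defines a sheaf of finite length on $\mathbb P^n_{K_0}$, whose space of sections is identified with $\Gamma_e$. Up to a nonzero scalar, the determinant of $\sum_{i=0}^nu_ix_i:\Gamma_e\to\Gamma_{e+1}$ is the product of the linear forms in $u$ given by the geometric points of this sheaf, with their multiplicities. The same determinant is the reduction modulo $\hbar$ of a $K^\times$-multiple of $\det(u_0+\sum u_iX_i)$. So it is proportional to the top degree part taken in (2).

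The points with $x_0=0$ give the factors that do not involve $u_0$, and the division in (2) removes them. The restriction of the sheaf to $x_0\ne0$ is $\varinjlim\Gamma_j=\cL'/\hbar\cL'$. So the remaining factor is $\Ch(M)$.
\end{proof}

\subsection{The transform of a localization}
Fix a prepared presentation of $M$, of degree $\delta$ and with generators $m_1,\dots,m_a$. Let $f\ne0$ have degree at most $d$, where $d\ge1$. We will first compute
$$W=K(\sigma)\otimes_{K[\sigma]}\Phi(\cP),\qquad \cP=M_f[\sigma]f^\sigma,$$
and then specialize $\sigma$. The space $W$ is a module over $B'=K(\sigma)\langle x,t^{\pm1}\rangle$. In this ring $t$ commutes with $B$, and $t\sigma=(\sigma+1)t$. For $Q\in A$, let $Q^\sharp$ be obtained from $Q$ by the substitution $\pa_i\mapsto\pa_i-(\pa f/\pa x_i)\,\sigma t^{-1}$.

\begin{lemma}\label{presW}
The $B'$-module $W$ is presented by the generators $m_cf^\sigma$ and the relations
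\begin{equation}\label{rels}
(t-f)\,m_cf^\sigma=0,\qquad\sum_cL_c^\sharp\, m_cf^\sigma=0,
\end{equation}
where $(L_1,\dots,L_a)$ runs over the relations of $M$.
\end{lemma}

\begin{proof}
By localization, it is enough to show that \eqref{rels} presents $\cP$ over $A[\sigma]\langle t^{\pm1}\rangle$. The relations hold in $\cP$, because $Q^\sharp(mf^\sigma)=(Qm)f^\sigma$. Let $\cP'$ be the module that they define. The map $Q\mapsto Q^\sharp$ is a ring homomorphism whose image commutes with $t-f$. So there is a map $\iota:M\to\cP'$ with $\iota(Qm)=Q^\sharp\iota(m)$ and $t\iota(m)=\iota(fm)$.

Every element of $\cP'$ has the form $\sum_i\sigma^it^{-j}\iota(p_i)$, for a single $j$ and some $p_i\in M$. Its image is $\sum_i\sigma^ip_if^{\sigma-j}$, so $\cP'\to\cP$ is onto. If the image is zero, then each $p_i$ is killed by a power of $f$. Then $\iota(p_i)=0$, as $t$ is invertible.
\end{proof}

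Put $l=a(64\delta d)^n+1$. A \emph{word} is an expression $x^\beta t^jm_cf^\sigma$, and its length is $|\beta|+|j|$. Let $w_i$ be words of length at most $l$, and let $p_i\in k[q,y,\sigma]$ have degree at most $l$. Leibniz's rule, applied in the free module $A^a$, gives an expansion
\begin{equation}\label{expand}
\sum_ip_iw_i=\sum_{|\gamma|+h\le l}q^\gamma\sigma^h\,Q_{\gamma,h}f^{\sigma-2l},\qquad Q_{\gamma,h}\in A^a_{\le4ld}.
\end{equation}
Indeed, a word has the form $Qf^{\sigma-l}$ with $\deg Q\le2ld$. Each further factor $q_i$, $y_i$ or $\sigma$ contributes at most one $q_i$ or $\sigma$, needs at most one more power of $f$ in the denominator, and raises the degree of $Q$ by at most $d+1$.

We call $(p_i)\neq0$ a \emph{visible relation} if all the $Q_{\gamma,h}$ lie in $N^{(4ld)}$. This is a linear condition over $k$, and it implies that $\sum p_iw_i=0$ in $W$.

\begin{lemma}\label{count}
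Any $l$ words of length at most $l$ satisfy a visible relation.
\end{lemma}

\begin{proof}
There are $l\binom{l+2n+1}{2n+1}$ unknowns. By \eqref{growth}, the number of conditions is at most
$$\binom{l+n+1}{n+1}\,a(4\delta)^n(4d)^n\binom{l+n}{n}\le a(16\delta d)^n\binom{2n+1}{n}\binom{l+2n+1}{2n+1}.$$
This is smaller, since $\binom{2n+1}{n}\le4^n$.
\end{proof}

Put $\cN=\cN(m_1,\dots,m_a)$. For $j\in\bZ$, let $\cN_j\subseteq\cP_j\subseteq W$ be the localizations of the $K[\sigma]$-modules $\Phi(\cN)\subseteq\Phi(\cP)$ at $\sigma=j$. Let $\nu_f$ be the least $\nu\ge0$ such that the $f^{-\nu}m_c$ generate $M_f$.

\begin{algorithm}[Transform of $M_f$]\label{algLoc}
\

\noindent{\sc Input:} A prepared presentation of $M$ and a polynomial $f\ne0$.

\noindent{\sc Output:} The integer $\nu_f$ and a nonzero $\Delta\in k[q,y,\sigma]$. For each $\nu\ge\nu_f$ with $\Delta|_{\sigma=-\nu}\ne0$, a basis of $\Phi(M_f)$ consisting of elements $x^\beta f^{-\nu}m_c$, with the matrices of the $x_i$ and the coordinates of the $f^{-\nu}m_c$.

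\vskip 1mm
{\bf Find a spanning set of $W$}
\begin{itemize}
\item[\textbf{(1)}] Start with an empty list $\Sigma$ and a queue that contains the words $m_cf^\sigma$. Take a word $w$ off the queue. If $\Sigma$ together with $w$ satisfies a visible relation, record that relation. Otherwise append $w$ to $\Sigma$, and put $x_1w,\dots,x_nw,tw,t^{-1}w$ on the queue. Repeat until the queue is empty.
\item[\textbf{(2)}] Let $V$ be the $K(\sigma)$-space with basis $\Sigma$. Step (1) provides lifts $\hat m_c\in V$ of the $m_cf^\sigma$, and lifts of $x_iw$, $tw$ and $t^{-1}w$ for $w\in\Sigma$. Extend the latter to operators $\hat x_i,\hat t,\hat t_-$ on $V$ that commute with scalars in the same way as $x_i,t,t^{-1}$.
\end{itemize}

{\bf Impose the relations}
\begin{itemize}
\item[\textbf{(3)}] Evaluate $[\hat x_i,\hat x_j]$, $[\hat x_i,\hat t\,]$, $\hat t\hat t_--1$ and $\hat t_-\hat t-1$ on the basis $\Sigma$. Write the left sides of \eqref{rels} as $K(\sigma)$-combinations of words, and evaluate them on the $\hat m_c$. Compute the least subspace $V'$ that contains all these vectors and is stable under the operators. Then $W=V/V'$.
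\item[\textbf{(4)}] Put $e=\dim W$. Choose a basis of $W$ among the $x^\beta m_cf^\sigma$ with $|\beta|<e$. On this basis, let $\Delta$ be a common denominator for the matrices of $x_i$ and $t^{\pm1}$ and for the coordinates of the $m_cf^\sigma$.
\end{itemize}

{\bf Find the exponent}
\begin{itemize}
\item[\textbf{(5)}] For each integer $j$ such that $\Delta$ vanishes identically at $\sigma=j$ or at $\sigma=j+1$, test by pivoting whether $t\cN_{j+1}=\cN_j$. Here the $x^\beta m_cf^\sigma$ with $|\beta|<e$ serve as generators of both $\cN_j$ and $\cN_{j+1}$. If $j_0$ is the least failure, put $\nu_f=\max(0,-j_0)$. If there is no failure, put $\nu_f=0$.
\end{itemize}

\noindent{\sc Return:} $\nu_f$, $\Delta$, and the data of step (4), to be evaluated at $\sigma=-\nu$.
\end{algorithm}

\begin{proof}[Proof of correctness]
A word on the queue has length at most $|\Sigma|$, and $\Sigma$ never satisfies a visible relation. By Lemma \ref{count}, $|\Sigma|<l$. So step (1) stops, and each recorded relation expresses its word $w$ in terms of $\Sigma$.

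The natural map $V\to W$ is compatible with the operators and kills $V'$. The four kinds of operators evaluated in (3) are semilinear, so they vanish on $V/V'$. Thus $V/V'$ is a $B'$-module in which \eqref{rels} holds. By construction it is generated by the $\hat m_c$. Lemma \ref{presW} gives a surjection $W\to V/V'$ whose composite with $V/V'\to W$ is the identity. Hence $W=V/V'$.

Since $\cP/\cN$ is $k[\sigma]$-torsion, the $x^\beta m_cf^\sigma$ span $W$. The spans for $|\beta|\le i$ increase strictly with $i$ until they stabilize, so those with $|\beta|<e$ suffice. This justifies (4).

If $\Delta|_{\sigma=j}\ne0$, the span of the chosen basis over $K[\sigma]_{(\sigma-j)}$ contains the generators and is stable under the $x_i$. So it equals $\cN_j$. We have $\cN_j=\cP_j$ for $j\ll0$ by Lemma \ref{length}, and $t\cP_{j+1}=\cP_j$ for all $j$. It follows that all the $\cP_j$ and $\cN_j$ are free of rank $e$. The $B$-module $\cN_j/(\sigma-j)\cN_j$ has dimension $e$, so it is spanned by the $x^\beta m_cf^\sigma$ with $|\beta|<e$. By Nakayama's lemma these elements generate $\cN_j$, as used in (5).

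Next, $\cP_j/(\sigma-j)\cP_j=\Phi(M_f)$. By Nakayama's lemma and Proposition \ref{faithful}, $\cN_j=\cP_j$ if and only if the $f^jm_c$ generate $M_f$. When this holds, $\cN_{j+1}=\cP_{j+1}$ is equivalent to $t\cN_{j+1}=\cN_j$. The last equality is automatic if $\Delta$ is nonzero at both $j$ and $j+1$, because $\Delta$ is a denominator for $t^{\pm1}$. So (5) finds $\nu_f$. Finally, if $\nu\ge\nu_f$ and $\Delta|_{\sigma=-\nu}\neq0$, then the chosen basis is a basis of $\cN_{-\nu}=\cP_{-\nu}$. It therefore specializes to a basis of $\Phi(M_f)$.
\end{proof}

Step (5) can be omitted when a bound for $\nu(M)$ is known, as it is for $M=R$.

\section{Local cohomology and the \v{C}ech complex}

From now on $k=\bQ$ in all statements about running time. Let $I=(f_1,\dots,f_s)$, where the $f_i$ are nonzero and have degree at most $d$, with $s,d\ge1$. For $\alpha\subseteq\{1,\dots,s\}$ put $f_\alpha=\prod_{i\in\alpha}f_i$. The \v{C}ech complex has terms $\check C^r=\bigoplus_{|\alpha|=r}M_{f_\alpha}$. Since $H^r_I(M)=0$ for $r>n$, only the terms with $|\alpha|\le n+1$ are needed.

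\begin{algorithm}[Local cohomology]\label{algLC}
\

\noindent{\sc Input:} A prepared presentation of a holonomic module $M$, and $f_1,\dots,f_s$.

\noindent{\sc Output:} The characteristic cycle and a presentation of each $H=H^r_I(M)$.

\vskip 1mm
{\bf Transform the \v{C}ech complex}
\begin{itemize}
\item[\textbf{(1)}] Run Algorithm \ref{algLoc} on each $f_\alpha$ with $|\alpha|\le n+1$. Take the least $\nu\ge\max\nu_{f_\alpha}$ such that none of the polynomials $\Delta$ vanishes at $\sigma=-\nu$.
\item[\textbf{(2)}] Compute the matrices of $\Phi(\check C^\bullet)$. Up to the \v{C}ech signs, they are given by
$$x^\beta f_\alpha^{-\nu}m_c\longmapsto x^\beta f_i^{\nu}\cdot(f_\alpha f_i)^{-\nu}m_c\qquad(i\notin\alpha).$$
\item[\textbf{(3)}] Find cocycles $z_1,\dots,z_e$, with coordinates in $S$, whose classes are a basis of $H^r(\Phi(\check C^\bullet))$. Compute the matrices of the $x_i$ on this basis.
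\end{itemize}

{\bf Compute the characteristic cycle}
\begin{itemize}
\item[\textbf{(4)}] Run Algorithm \ref{algCC} with $D=(s+1)^{n+1}(sd+1)^na(4\delta)^n$.
\end{itemize}

{\bf Compute a presentation}
\begin{itemize}
\item[\textbf{(5)}] Substitute $y_i=\pa_i+q_ix_i$ and expand $z_c=\sum_\gamma q^\gamma z_{c\gamma}$, with $z_{c\gamma}\in\check C^r$. Let $F$ be the free $A$-module on symbols $g_{c\gamma}$, and put $g_c=\sum_\gamma q^\gamma g_{c\gamma}\in F[q]$.
\item[\textbf{(6)}] In $H^r(\Phi(\check C^\bullet))$, express each $z_{c\gamma}$ and each $x_iz_c$ in terms of $z_1,\dots,z_e$. Clear denominators on the left and replace $z$ by $g$. This gives elements of $F[q]$. Let $F_1\subseteq F$ be generated by their coefficients with respect to $q$.
\end{itemize}

\noindent{\sc Return:} The output of (4), the cocycles $z_{c\gamma}$, and the presentation $F/F_1$.
\end{algorithm}

\begin{theorem}\label{main}
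Let $M$ be any holonomic $A_n(\bQ)$-module, given by a prepared presentation of degree $\delta$ on $a$ generators. Let $I$ be generated by $s$ polynomials of degree at most $d$, let $\tau$ be the bit length of the input, and put
$$E=a\,(\nu(M)+1)\,(2\delta sd)^n .$$
For all $r$, Algorithm \ref{algLC} computes:
\begin{itemize}
\item[(i)] the cycle $CC(H^r_I(M))=\sum e_\Lambda T^*_ZX$, that is, its Chow form, the multiplicities $e_\Lambda$, and equations for the varieties $Z$;
\item[(ii)] \v{C}ech cocycles that generate $H^r_I(M)$, and a complete set of relations among their classes, all given by operators of degree $E^{O(1)}$.
\end{itemize}
It takes $E^{O(n)}\tau^{O(1)}$ bit operations, and the implied constants are absolute. In particular, for each fixed $M$ the time is polynomial in $s$, $d$ and $\tau$. For $M=R$ it is $(2sd)^{O(n^2)}\tau^{O(1)}$.
\end{theorem}

\begin{proof}
\emph{Correctness.} Since $\Phi$ is exact, $H^r(\Phi(\check C^\bullet))=\Phi(H)$ as $B$-modules. By Section \ref{ss:pres}, $\mult(H)\le D$. So (i) follows from the correctness of Algorithms \ref{algCC} and \ref{algLoc}.

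For (ii), note that the $z_c$ come from $\check C^r[q]$. By Proposition \ref{faithful} they are cocycles there, so each $z_{c\gamma}$ is a cocycle. The map $F\to H$ that sends $g_{c\gamma}$ to the class of $z_{c\gamma}$ becomes surjective after applying $\Phi$. Hence it is surjective. The elements constructed in (6) map to zero in $\Phi(H)$, and hence in $H[q]$. So $F/F_1$ maps onto $H$.

In $\Phi(F/F_1)$, the $K$-span of $g_1,\dots,g_e$ contains the generators and is stable under the $x_i$. Thus $\dim_K\Phi(F/F_1)\le e=\dim_K\Phi(H)$. So $\Phi$ kills the kernel of $F/F_1\to H$, and this kernel is zero.

\vskip 2mm
\emph{Running time.} Call a matrix \emph{small} if it has $E^{O(1)}$ rows and columns, and its entries are quotients of polynomials in $O(n)$ variables, of degree $E^{O(1)}$, with integer coefficients of $E^{O(n)}\tau^{O(1)}$ bits. Such a polynomial has $E^{O(n)}$ terms. Call a cost \emph{admissible} if it is $E^{O(n)}\tau^{O(1)}$. We use two facts.

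(a) Determinants, kernels and changes of basis for small matrices have admissible cost and small results. This follows from Cramer's rule and fraction-free elimination, in which all intermediate entries are minors. The same applies to pivoting, even when the number of vectors is $E^{O(n)}\tau^{O(1)}$.

(b) Suppose that the operators $x_i$ and $t^{\pm1}$, or their lifts, have small matrices, and let $v$ be a small vector. Let $\Delta_0$ be a common denominator of these data. By \eqref{leibniz} and induction, any product of at most $j$ of the operators takes $v$ to a vector with denominator
$$\prod_{|i|\le j}\Delta_0(\sigma+i)^{j+1}.$$
The degree and the coefficient length of the numerator are bounded by a polynomial in $j$ times the corresponding bounds for the data. So for $j=E^{O(1)}$, these vectors are small and have admissible cost. As they share a denominator, the same holds for combinations of $E^{O(n)}$ of them with small polynomial coefficients.

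There are at most $(s+1)^{n+1}\le E^2$ subsets $\alpha$. Each $f_\alpha$ has degree at most $sd$, so $l=E^{O(1)}$ in Algorithm \ref{algLoc}. Step (1) of that algorithm solves at most $a+(n+2)l$ linear systems over $\bQ$. Each is built directly from the input by \eqref{expand} and has admissible size. So the matrices in its step (2) are small.

To compute $V'$, apply the operators to each vector that enlarges the current span, and use elimination only to test independence. Every vector kept is then the result of at most $l$ operators applied to an initial vector, so it is small by (b). Steps (4) and (5) of Algorithm \ref{algLoc} involve at most $a\binom{e+n}{n}=E^{O(n)}$ small vectors, and are covered by (a) and (b). The candidates $j$ are found among the integer roots of one nonzero coefficient of $\Delta\in\bZ[\sigma][q,y]$, and their shifts by one. There are $E^{O(1)}$ of them, and their bit lengths are admissible.

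By Theorem \ref{uniform}, $\nu_{f_\alpha}\le\nu(M)$ for all $\alpha$. Each $\Delta$ excludes $E^{O(1)}$ integers, so $\nu=E^{O(1)}$. Hence the polynomials $x^\beta f_i^\nu$ in step (2) of Algorithm \ref{algLC} have degree $E^{O(1)}$, and the matrices of $\Phi(\check C^\bullet)$ are small by (b). Steps (3), (5) and (6) of Algorithm \ref{algLC}, and steps (1) and (2) of Algorithm \ref{algCC}, consist of a bounded number of successive stages of types (a) and (b), each applied to $E^{O(n)}$ items. This also gives the degree bounds in (ii).

Finally, a polynomial over $\bQ$ of degree $E^{O(1)}$ in $O(n)$ variables can be factored in time polynomial in $E^n$ and the length of its coefficients \cite{Le}. After clearing denominators, \eqref{implicit} is a linear system over $\bQ$ of size $E^{O(n)}$ in the coefficients of $g$ and of the cofactor. For $M=R$ we have $a=\delta=1$ and $\nu(R)\le n$, which gives the last assertion.
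\end{proof}

\begin{remark}
The same method applies to $H^p_J(H^r_I(M))$. We transform the double \v{C}ech complex, whose terms are again localizations of $M$, and take cohomology twice in step (3). The bounds are unchanged, with $s$ and $d$ referring to the generators of both ideals.
\end{remark}

\section{Examples}\label{s:ex}

\subsection{Failure of pruning}
Recall the procedure of \cite[Alg.~4.2]{AL}. For $i=1,\dots,s$ in turn, and for each $\alpha$ not containing $i$, it removes the components that $CC(M_{f_\alpha})$ and $CC(M_{f_\alpha f_i})$ still have in common. Our first example answers the question about $(\dagger)$ raised there.

\begin{example}
Let $M=A_1/A_1x\pa$, with generator $m$, and let $I=(x)$. This module is a nonsplit extension of $k[x]$ by $H^1_I(k[x])$, so it is indecomposable. We have $M_x=k[x^{\pm1}]$ and $CC(M)=CC(M_x)$, so pruning removes everything.

The space $\Phi(M)$ has the basis $m,xm$, and $\Phi(M_x)$ has the basis $x^{-1},1$. The localization map sends $m$ to $1$ and $xm$ to $(y/q)\cdot1$, so it has rank one. Its kernel and cokernel are spanned by $\pa m$ and $x^{-1}$. On both of them the matrix of $x$ is zero, so both Chow forms equal $u_0$. Thus $CC(H^0_I(M))=CC(H^1_I(M))=T^*_0X$.
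\end{example}

In the next three examples the modules are torsion-free, so $(\dagger)$ holds. They are also regular and indecomposable.

\begin{example}
Let $n=3$, $M=R$, $g=x_1^2+x_2x_3$ and $I=(gx_2,gx_3)$. For two generators, the first round of pruning empties $CC(R)$ and $CC(R_{f_2})$. The second round compares the two remaining cycles with each other. So the outputs in degrees $1$ and $2$ never have a common component. However,
$$H^1_I(R)=R_g/R,\qquad H^2_I(R)=H^2_{(x_2,x_3)}(R)_g=H^2_{(x_2,x_3)}(R)_{x_1}.$$
The cycle of the second module contains $T^*_0X$. So does that of the first, by Ginsburg's formula \cite[Thm.~2.1]{AL}: the gradient of $g$ is a linear isomorphism, so the relative conormal of $g$ contains $T_0^*X$. Hence \cite[Thm.~4.4]{AL} fails for either order of the generators. The step that fails is the claim that the image of a connecting map contains every component common to its source and target.
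\end{example}

\begin{example}
Pruning can also predict a nonzero module where there is none. Take $n=3$, $M=R$ and
$$(f_1,f_2,f_3,f_4)=(x_2x_3,\ x_1x_2,\ x_3,\ x_1).$$
The component $T^*_0X$ occurs in $CC(R_{f_\alpha})$, with multiplicity one, exactly when $x_1x_2x_3$ divides $f_\alpha$. This happens for $\alpha=12,14,23,123,124,134,234,1234$. The first round removes the pairs $(23,123)$ and $(234,1234)$. The second removes $(14,124)$, and the last two remove nothing. So $T^*_0X$ survives at $134$, which predicts $H^3_I(R)\ne0$. But $I=(x_1,x_3)$. A related phenomenon, that pruned resolutions of monomial ideals need not be minimal, appears in \cite{AFG}.
\end{example}

\begin{example}
No rule that uses only the cycles of localizations can be correct. Let $n=2$, $I=(x_1,x_2)$, $h_i=1-x_i$ and $h=h_1h_2$. For $A$-submodules $P_1,P_2\subseteq R_{x_1x_2}$, consider the $A$-module
$$M(P_1,P_2)=R_{x_1x_2h}\oplus(P_1)_h\log h_1\oplus(P_2)_h\log h_2 .$$
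Put $M=M(R_{x_1},R_{x_2})$ and $M'=M(R,R_{x_1}+R_{x_2})$. Over $k(x)$ both become the same unipotent connection. Its horizontal sections are the constants, so it has a simple socle. Hence $M$ and $M'$ are indecomposable.

The exact sequence $0\to R\to R_{x_1}\oplus R_{x_2}\to R_{x_1}+R_{x_2}\to0$ shows that $M$ and $M'$ have the same composition factors. So $CC(M_f)=CC(M'_f)$ for \emph{every} $f$. On the other hand, $H^r_I(M(P_1,P_2))=H^r_I(P_1)\oplus H^r_I(P_2)$. Thus $H^r_I(M)=0$ for all $r$, whereas
$$H^1_I(M')\cong H^2_I(M')\cong H^2_I(R)\ne0 .$$
\end{example}

\subsection{Size of the output}

\begin{example}
Let $M=R$, $s=n$ and $f_i=(x_i-1)\cdots(x_i-d)$. Then
$$\Ch(H^n_I(R))=\prod_{P\in\{1,\dots,d\}^n}(u_0+u_1P_1+\dots+u_nP_n).$$
This polynomial has $\binom{d^n+n}{n}\ge d^{n^2}/n!$ nonzero terms. So the exponent $O(n^2)$ in Theorem \ref{main} is optimal, up to a constant factor, for algorithms that write out the Chow form.
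\end{example}

\begin{example}
Let $M=A_1/A_1(x\pa-c)$ with $c\in\bN$, and let $m$ be its generator. Then $H^0_{(x)}(M)$ is spanned by the $\pa^im$ with $i>c$, and contains no nonzero element of lower degree. Here $a=1$ and $\delta=2$ for every $c$. So the factor $\nu(M)+1$ cannot be dropped from the degree bound in Theorem \ref{main}(ii).
\end{example}

\section{Conclusion and further questions}

Characteristic cycles of localizations do not determine local cohomology, but their Gauss transforms, together with the maps between them, do. For every holonomic module this leads to an algorithm whose dependence on the ideal is singly exponential, and which recovers both the characteristic cycles and the modules themselves. We have not implemented it.

\vskip 2mm

The dependence on $M$ is less well understood. The proof of Theorem \ref{uniform} expresses a bound for $\nu(M)$ in terms of good formal structures and free resolutions, and we have no useful bound in terms of the presentation. Nor do we know whether the preparation of an arbitrary presentation, on which $\delta$ depends, can be avoided at singly exponential cost.

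\end{document}
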